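\documentclass[11pt]{article}
\usepackage[labelsep=period]{caption}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}}
\newcommand{\de}{\backslash}
\title{\bf Tournament Ranking by a Single Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is {\em cycle Mengerian} (CM) if, under all nonnegative integral arc weights, its lightest feedback arc set has weight equal to the size of its largest cycle packing. Song, Yang, and Zang recently showed that in a CM tournament with $n$ vertices these two optima can be found in $O(n^9)$ and $O(n^7)$ time, respectively. In this paper we give a short proof of their theorem. Starting from the same structure theorem of Chen et al., we read both optima off one minimum-cost circulation with costs in $\{0,\pm1\}$. This also lowers both running times to $O(n^3\log n)$.
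\end{abstract}

\section{Introduction}

Suppose that every two players in a competition have met once, and that we wish to rank the players so as to contradict as few results as possible. This is the feedback arc set problem on tournaments. We study its weighted version together with its dual.

Let $G=(V,A)$ be a digraph and let $w\in\mathbb Z_+^A$. A {\em feedback arc set} (FAS) is a set of arcs that meets every directed cycle. A {\em cycle packing} is a list of directed cycles with nonnegative integral multiplicities, such that the cycles through each arc $e$ have total multiplicity at most $w(e)$; its {\em size} is the sum of all multiplicities. Write $\tau_w(G)$ for the least weight of an FAS and $\nu_w(G)$ for the greatest size of a cycle packing. Since every cycle uses an arc of every FAS,
\begin{equation}\label{eq:weak}
\nu_w(G)\le \tau_w(G).
\end{equation}
The digraph $G$ is {\em cycle Mengerian} (CM) if equality holds for all $w\in\mathbb Z_+^A$. Planar digraphs are CM by the theorem of Lucchesi and Younger \cite{LY}.

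On tournaments, computing $\tau_w$ is $NP$-hard, as shown by Alon \cite{Alon} and by Charbit, Thomass\'e, and Yeo \cite{CTY}; an approximation scheme was given by Kenyon-Mathieu and Schudy \cite{KS}. Chen et al. \cite{CDZZ1,CDZZ2} determined the CM tournaments in terms of four M\"obius ladders $K_{3,3}$, $K_{3,3}'$, $M_5$, and $M_5^*$ (drawn in \cite[Figure 1]{SYZ}). A tournament with none of these four digraphs as a subgraph is called {\em M\"obius-free}.

\begin{theorem}\label{thm:CM} {\rm (Chen et al. \cite{CDZZ1,CDZZ2})}
The CM tournaments are exactly the M\"obius-free tournaments.
\end{theorem}

Song, Yang, and Zang \cite{SYZ} made this result algorithmic. Their main theorem provides combinatorial algorithms that find, in a weighted M\"obius-free tournament with $n$ vertices, a minimum FAS in $O(n^9)$ time and a maximum cycle packing in $O(n^7)$ time. We know of no other proof. The purpose of this paper is to give a simpler one, which also yields better bounds. Throughout, each arithmetic operation (including comparison and rounding) counts as one step.

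\begin{theorem}\label{thm:main}
Given a M\"obius-free tournament $T=(V,A)$ with $n$ vertices and a weight function $w\in\mathbb Z_+^A$, one can find both a minimum FAS and a maximum cycle packing in $O(n^3\log n)$ time.
\end{theorem}

Like the proof in \cite{SYZ}, ours starts from the structure theorem of Chen et al. \cite{CDZZ3}. We also borrow two ideas from \cite{SYZ}: certain triangles are packed first, and certain vertices are split into a left and a right copy. The main obstacle is a family of arcs $a_ib_i$ whose weight must be shared by cycles arriving from the left and from the right. The network in \cite{SYZ} has two copies of each such arc and models only part of each cycle. The algorithm there needs a dynamic program over cuts, $O(n^2)$ runs of that program to tighten the weights, an uncrossing argument to divide the weights, and finally $O(n^2)$ runs of the packing algorithm to recover an FAS.

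We keep just one copy of $a_ib_i$, and run it from the left copy of $a_i$ to the right copy of $b_i$. The arcs can then be given gains in $\{0,\pm1\}$ so that every cycle, apart from some artificial cycles of length two, has gain exactly one (Lemma \ref{lem:one}). Counting cycles thus becomes a linear objective, and a single circulation replaces all the steps just listed. We use no result of \cite{SYZ}, and, unlike \cite{SYZ}, we do not use Theorem \ref{thm:CM}.

Deriving min-max relations for cycles from circulations and potentials is a classical method; see Gallai \cite{Gallai} and Seb\H{o} \cite{Sebo}. Digraphs whose arcs can be weighted so that every cycle has weight one are studied by Berger, Carter, and Seymour \cite{BCS}; we shall not need their results.

The paper is organized as follows. In Section 2, we state the structure theorem, show how to find the structure, and deal with the triangles. In Section 3, we construct the network and obtain an FAS from an optimal circulation. In Section 4, we obtain a cycle packing from the same circulation. In Section 5, we prove Theorem \ref{thm:main}.

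\section{Preliminaries}

Paths and cycles are directed and have no repeated vertices; we identify them with their arc sets when convenient. A {\em triangle} is a cycle of length three. For a function $x$ on arcs and an arc set $F$, put $x(F):=\sum_{e\in F}x(e)$. The strong components of a tournament can be found in $O(n^2)$ time \cite{Tarjan}, and we always list them in the unique order in which all arcs between them go forward.

Given an ordered partition of the vertex set of a digraph, call an arc {\em backward} if its head lies in an earlier part than its tail. A {\em chain decomposition} of a tournament $T=(V,A)$ is an ordered partition
\[(A_1,Y_1,A_2,Y_2,\ldots,Y_{m-1},A_m)\]
of $V$, where $m\ge 1$ and the sets $Y_i$ may be empty, together with {\em join vertices} $v_i\in A_i$, such that the following conditions hold:
\begin{itemize}
\item[(C1)] Each strong component of $T[A_i\de v_i]$ is a single vertex or a triangle.
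\item[(C2)] Each {\em horizontal block} $B_i:=T[Y_i\cup\{v_i,v_{i+1}\}]$ has one of three forms:

$\bullet$ $Y_i=\emptyset$, with arc $v_{i+1}v_i$;

$\bullet$ $Y_i=\{a_i\}$, with arcs $v_{i+1}v_i,\ v_{i+1}a_i,\ a_iv_i$;

$\bullet$ $Y_i=\{a_i,b_i\}$, with arcs $v_iv_{i+1},\ v_{i+1}a_i,\ v_{i+1}b_i,\ a_iv_i,\ b_iv_i,\ a_ib_i$.
\item[(C3)] Each backward arc lies in a horizontal block.
\end{itemize}

\begin{theorem}\label{thm:structure} {\rm (Chen et al. \cite{CDZZ3})}
Apart from two particular tournaments $F_1$ and $G_1$, every strong M\"obius-free tournament has a chain decomposition.
\end{theorem}

This is the ``only if'' part of the global structure theorem of \cite{CDZZ3}, with its picture (reproduced as Figure 3 of \cite{SYZ}) put into words. The sets $A_i$ are the {\em vertical blocks} of that picture. We have dropped the conditions on the arcs between $v_i$ and $A_i\de v_i$, which we do not need.

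Let $L_i$ be the union of the parts before $A_i$. By (C2) and (C3), every arc entering $L_i$ has tail $v_i$, and every arc entering $L_i\cup A_i$ has head $v_i$. Hence
\begin{equation}\label{eq:comp}
\text{the strong components of $T[A_i\de v_i]$ are consecutive strong components of $T\de v_i$.}
\end{equation}

\begin{lemma}\label{lem:find}
In $O(n^3)$ time, one can find a chain decomposition of a tournament $T=(V,A)$ with $n$ vertices, or decide that there is none.
\end{lemma}

{\bf Proof.} A {\em state} is a pair $(v,X)$, with $X\subseteq V\de v$, such that every arc entering $X$ has tail $v$. Equivalently, $X$ is the union of the first few (possibly zero) strong components of $T\de v$. So a state is determined by $v$ and $|X|$, and all states, at most $n^2$ in number, can be listed in $O(n^3)$ time. We allow two kinds of {\em moves} from a state $(v,X)$ to a state $(v',X')$:
\begin{itemize}
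\item a {\em vertical move}, in which $v'=v$ and $X'$ arises from $X$ by adding one strong component of $T\de v$ with at most three vertices;
\item a {\em horizontal move}, in which $X'$ is the disjoint union of $X$, $\{v\}$, and a set $Y$, such that $T[Y\cup\{v,v'\}]$ is as in (C2), with $v,Y,v'$ in place of $v_i,Y_i,v_{i+1}$.
\end{itemize}
By \eqref{eq:comp}, a chain decomposition gives a sequence of moves from $(v_1,\emptyset)$ to $(v_m,V\de v_m)$, through the states $(v_i,L_i)$ and $(v_i,L_i\cup (A_i\de v_i))$.

Conversely, take any sequence of moves from a state $(v,\emptyset)$ to a state $(v',V\de v')$, and let $v_1,\ldots,v_m$ be the distinct first coordinates in order. Let $A_i$ consist of $v_i$ and the components added by vertical moves at $v_i$, and let $Y_i$ be the set $Y$ of the move from $v_i$ to $v_{i+1}$. Then (C1) and (C2) hold. Consider a backward arc. Its head is in no $A_i\de v_i$, because $(v_i,L_i\cup (A_i\de v_i))$ is a state. So its head is in $\{v_i\}\cup Y_i$ for some $i<m$. As $(v_{i+1},L_{i+1})$ is a state, its tail is in $Y_i\cup\{v_{i+1}\}$. Thus (C3) holds.

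In a horizontal move from $(v,X)$, the vertex $v$ has at most two in-neighbors outside $X$. Either $v'$ is one of them, or they span an arc $ab$ and $v'$ is the only in-neighbor of $a$ outside $X$. This leaves at most three candidates for $v'$, and there are three for $|X'|$. So all moves from a given state can be found in $O(n)$ time, and a breadth-first search from the states $(v,\emptyset)$ takes $O(n^3)$ time. \qed\\

Let $\mathcal R$ be the set of the triangles that occur in (C1). They are pairwise vertex-disjoint.

\begin{lemma}\label{lem:triangle}
Given a chain decomposition of $T$ and an FAS $F$ of $T$, one can find in $O(n^3)$ time an FAS $F'\subseteq F$ that contains exactly one arc of each triangle in $\mathcal R$.
\end{lemma}

{\bf Proof.} Scan the at most $n$ arcs of these triangles, and discard each from $F$ if what remains is still an FAS. Each test takes $O(n^2)$ time. Suppose that the resulting FAS $F'$ contains two arcs $xy$ and $yz$ of a triangle $S\in\mathcal R$, with $S$ in $A_i$. Since neither arc was discarded, there are cycles $C_1$ and $C_2$ with $C_1\cap F'=\{xy\}$ and $C_2\cap F'=\{yz\}$. Both differ from $S$, which is a strong component of $T\de v_i$ by \eqref{eq:comp}, so both pass through $v_i$. Following $C_1$ from $y$ to $v_i$ and then $C_2$ from $v_i$ to $y$ gives a closed walk that avoids $F'$, a contradiction. \qed\\

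A {\em reduced digraph} is obtained from a tournament with a given chain decomposition by deleting one arc from each triangle in $\mathcal R$. In a reduced digraph, every $A_i\de v_i$ induces an acyclic subgraph.

\section{Feedback Arc Sets}

In this section and the next, $G=(V,A)$ is a reduced digraph with $n$ vertices, and $w\in\mathbb Z_+^A$. We construct a network $N$ from $(G,w)$ as follows (see Figure 1).

\begin{itemize}
\item Replace each vertex $u$ of each $Y_i$ by a {\em left copy} $u^\ell$ and a {\em right copy} $u^r$. Attach the arcs between $u$ and earlier parts to $u^\ell$, and the arcs between $u$ and later parts to $u^r$.
\item If $|Y_i|=2$, let the arc $a_ib_i$ run from $a_i^\ell$ to $b_i^r$.
\item For each split vertex $u$, add two arcs $u^\ell u^r$ and $u^ru^\ell$, called {\em links}. Together they form a {\em link cycle}.
\end{itemize}

We identify the arcs of $N$ other than links with the arcs of $G$. Each such arc $e$ has capacity $c(e):=w(e)$, and each link has capacity $w(A)+1$. Put
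\[
h(e):=\begin{cases}
-1 & \text{if $e$ has the form $v_{i+1}v_i$ or $u^ru^\ell$,}\\
+1 & \text{if $e$ has the form $a_i^\ell b_i^r$,}\\
\phantom{+}0 & \text{otherwise.}
\end{cases}
\]
The {\em gain} of $e$ is $g(e):=h(e)+1$ if the tail of $e$ is a join vertex, and $g(e):=h(e)$ otherwise. Note that $g(e)\in\{0,\pm1\}$.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=2pt}]
\node (v) at (0,0) {$v_i$};
\node (a) at (1.6,1.1) {$a_i$};
\node (b) at (1.6,-1.1) {$b_i$};
\node (w) at (3.2,0) {$v_{i+1}$};
\draw[->] (w)--(a); \draw[->] (w)--(b);
\draw[->] (a)--(v); \draw[->] (b)--(v); \draw[->] (a)--(b);
\draw[->,dashed] (0,1.1)--(a); \draw[->,dashed] (0,-1.1)--(b);
\draw[->,dashed] (a)--(3.2,1.1); \draw[->,dashed] (b)--(3.2,-1.1);
\node at (4.7,0) {$\Longrightarrow$};
\begin{scope}[xshift=6cm]
\node (p) at (0,0) {$v_i$};
\node (al) at (1.6,1.1) {$a_i^\ell$};
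\node (ar) at (3.8,1.1) {$a_i^r$};
\node (bl) at (1.6,-1.1) {$b_i^\ell$};
\node (br) at (3.8,-1.1) {$b_i^r$};
\node (q) at (5.4,0) {$v_{i+1}$};
\draw[->] (q)--(ar); \draw[->] (q)--(br);
\draw[->] (al)--(p); \draw[->] (bl)--(p);
\draw[->] (al) to[bend right=12] (ar);
\draw[->] (ar) to[bend right=12] node[above] {\small $-1$} (al);
\draw[->] (bl) to[bend left=12] (br);
\draw[->] (br) to[bend left=12] node[below] {\small $-1$} (bl);
\draw[->] (al)-- node[above right] {\small $+1$} (br);
\draw[->,dashed] (0,1.1)--(al); \draw[->,dashed] (0,-1.1)--(bl);
\draw[->,dashed] (ar)--(5.4,1.1); \draw[->,dashed] (br)--(5.4,-1.1);
\end{scope}
\end{tikzpicture}
\caption{The construction when $|Y_i|=2$, with the nonzero values of $h$. Dashed arrows stand for arcs from earlier parts and to later parts. The arc $v_iv_{i+1}$ is not drawn.}
\end{figure}

A {\em circulation} is a function $f$ on the arcs of $N$, with $0\le f\le c$, whose inflow equals its outflow at every vertex. Its {\em gain} is $\sum_e g(e)f(e)$. Let $\gamma$ denote the maximum gain of a circulation.

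\begin{theorem}\label{thm:FAS}
An FAS of $G$ with weight at most $\gamma$ can be found in $O(n^3\log n)$ time.
\end{theorem}

The following lemma is the key to both this theorem and its counterpart for packings.

\begin{lemma}\label{lem:one}
Every cycle $Z$ of $N$ other than a link cycle satisfies $g(Z)=1$.
\end{lemma}

{\bf Proof.} Let $Y_i'$ be the set of copies of the vertices in $Y_i$. By (C2) and (C3), the backward arcs of $N$ with respect to $(A_1,Y_1',A_2,\ldots,A_m)$ all have one of the forms
\begin{equation}\label{eq:back}
v_{i+1}v_i,\qquad v_{i+1}u^r,\qquad u^\ell v_i\qquad (u\in Y_i).
\end{equation}
Call a path from $v_{i+1}$ to $v_i$ an {\em $i$-descent} if its internal vertices, if any, lie in $Y_i'$. If $Z$ has vertices both before and after $Y_i'$, then some subpath of $Z$ starts after $Y_i'$, ends before $Y_i'$, and has its interior in $Y_i'$. By \eqref{eq:back}, this subpath is an $i$-descent.

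The cycle $Z$ contains a join vertex. Otherwise it has no backward arc and so lies in a single part; but $A_i\de v_i$ is acyclic, and the only cycles in $Y_i'$ are link cycles. Let $p$ and $q$ be the least and the greatest subscripts of join vertices on $Z$. Then $Z$ contains one $i$-descent for each $i$ with $p\le i<q$, and no other descent. So $Z$ has exactly $q-p$ descents and $q-p+1$ join vertices, and
\[g(Z)=q-p+1+h(Z).\]
It remains to show that $-h(Z)$ is the number of descents on $Z$.

An arc $v_{i+1}v_i$ is a descent by itself and contributes $-1$ to $h(Z)$. Every other arc of $Z$ with $h\neq0$ lies on a maximal subpath $P$ of $Z$ inside some $Y_i'$. By the construction of $N$ and \eqref{eq:back}, such a path $P$ is the interior of a descent if and only if it starts at a right copy and ends at a left copy. In particular, a single vertex is not. Any longer $P$ is either one link, or the arc $a_i^\ell b_i^r$ with at most one link added at each end. The possibilities, written as vertex sequences, are as follows.
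\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccc|c}
P & u^ru^\ell & a_i^ra_i^\ell b_i^rb_i^\ell & u^\ell u^r & a_i^ra_i^\ell b_i^r & a_i^\ell b_i^rb_i^\ell & a_i^\ell b_i^r\\ \hline
\text{interior of a descent} & \text{yes} & \text{yes} & \text{no} & \text{no} & \text{no} & \text{no}\\
h(P) & -1 & -1 & 0 & 0 & 0 & +1
\end{array}
\]
So we need only exclude the last column. In that case $Z$ enters $P$ from an earlier part and leaves it for a later part, and hence $Z$ also contains an $i$-descent. Since $|Y_i|=2$, there is no arc $v_{i+1}v_i$. Thus the interior of this descent is a path from the first two columns that is vertex-disjoint from $P$. But each such path contains $a_i^\ell$ or $b_i^r$, a contradiction. \qed

\begin{lemma}\label{lem:circ}
An integral circulation $f$ of gain $\gamma$ can be found in $O(n^3\log n)$ time. It vanishes on at least one arc of each link cycle, and it saturates no link.
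\end{lemma}

{\bf Proof.} The combinatorial algorithm of Goldberg and Tarjan \cite{GT} finds an integral minimum-cost circulation in $O(k^3\log(kK))$ time, in any network with $k$ vertices, integral capacities, and integral costs of absolute value at most $K$. Apply it to $N$ with costs $-g$; here $k\le 2n$ and $K=1$.

A link cycle has gain $-1$. If $f$ were positive on both of its arcs, then lowering both values by one would increase the gain. So $f$ vanishes on one of them. The flow on the other then reaches its tail along arcs of $G$, and is therefore at most $w(A)$. \qed\\

{\bf Proof of Theorem \ref{thm:FAS}.} Let $f$ be as in Lemma \ref{lem:circ}. Since $f$ has minimum cost, its residual network has no cycle of negative cost. So the Bellman--Ford algorithm yields, in $O(n^3)$ time, an integral potential $\pi$ on the vertices of $N$ such that $\bar g(xy):=g(xy)+\pi(y)-\pi(x)$ satisfies
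\begin{equation}\label{eq:slack}
f(e)=c(e)\ \text{ if }\ \bar g(e)>0,\qquad\text{and}\qquad f(e)=0\ \text{ if }\ \bar g(e)<0.
\end{equation}
Replacing $g$ by $\bar g$ changes the gain of no cycle and of no circulation. Set $F:=\{e:\bar g(e)>0\}$. As no link is saturated, $F\subseteq A$.

Let $C$ be a cycle of $G$. Insert a link wherever $C$ enters a split vertex at one copy and leaves it at the other. The result is a cycle $Z$ of $N$ that is not a link cycle, so $\bar g(Z)=g(Z)=1$ by Lemma \ref{lem:one}. Hence $Z$ contains an arc of $F$, and this arc belongs to $C$. Thus $F$ is an FAS. Finally, by \eqref{eq:slack} and the integrality of $\bar g$,
\[w(F)\le\sum_{e\in F}\bar g(e)w(e)=\sum_e\bar g(e)f(e)=\sum_e g(e)f(e)=\gamma,\]
as required. \qed

\section{Cycle Packings}

The same circulation gives a cycle packing of the matching size.

\begin{theorem}\label{thm:CP}
A cycle packing of size $\gamma$ in $(G,w)$ can be found in $O(n^3\log n)$ time.
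\end{theorem}

{\bf Proof.} Let $f$ be as in Lemma \ref{lem:circ}, and decompose it in the usual way: follow arcs with positive flow until a vertex repeats, subtract the cycle so found as many times as possible, and iterate. Each round takes $O(n)$ time and empties an arc. So in $O(n^3)$ time we express $f$ as a sum of cycles $Z_1,\ldots,Z_t$ of $N$ with positive integral multiplicities $\lambda_1,\ldots,\lambda_t$, where $t=O(n^2)$. By Lemma \ref{lem:circ}, no $Z_j$ is a link cycle. Hence Lemma \ref{lem:one} gives
\[\gamma=\sum_{j=1}^t\lambda_j\,g(Z_j)=\sum_{j=1}^t\lambda_j.\]
The arcs of $Z_j$ other than links form a nonempty closed walk in $G$; choose a cycle $C_j$ in this walk, in $O(n)$ time. With multiplicities $\lambda_j$, the cycles $C_j$ use each arc $e$ at most $f(e)\le w(e)$ times. So they form a cycle packing of size $\gamma$. \qed

\section{General Algorithms}

About the two exceptional tournaments we need to know only that their size is fixed.

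\begin{lemma}\label{lem:small}
If $T\in\{F_1,G_1\}$, then a minimum FAS and a maximum cycle packing can be found in constant time, for any nonnegative integral weights.
\end{lemma}

{\bf Proof.} Let $M$ be the cycle-arc incidence matrix of $T$. The two problems are the integer programs
\[\min\{w^Tx: Mx\ge\mathbf 1,\ x\ge0,\ x\text{ integral}\}\quad\text{and}\quad\max\{\mathbf 1^Ty: M^Ty\le w,\ y\ge0,\ y\text{ integral}\},\]
whose constraint matrices do not depend on $w$. We use the proximity theorem of Cook et al. \cite{CGST}: if a feasible integer program $\max\{d^Tz: Dz\le b,\ z\in\mathbb Z^k\}$ has an integral matrix $D$ whose subdeterminants are at most $\Delta$ in absolute value, then every optimum of its linear relaxation is within $\ell_\infty$-distance $k\Delta$ of an integral optimum. Here the dimensions of $D$ and the bound $\Delta$ are constants. So we solve each relaxation by trying its constantly many bases, and then try the constantly many integral points near the solution. \qed\\

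{\bf Proof of Theorem \ref{thm:main}.} Every cycle lies in one strong component, and the strong components of $T$ are M\"obius-free. We may therefore treat them separately and assume that $T$ is strong. Run the algorithm of Lemma \ref{lem:find}. If there is no chain decomposition, then $T\in\{F_1,G_1\}$ by Theorem \ref{thm:structure}, and Lemma \ref{lem:small} applies. So assume that we have found one.

For each triangle $S\in\mathcal R$, choose an arc $e_S\in S$ of least weight and put $\delta(S):=w(e_S)$. Let $w'$ arise from $w$ by subtracting $\delta(S)$ on the three arcs of each $S$, and let $G$ be the reduced digraph obtained by deleting all arcs $e_S$. Applied to $(G,w')$, Theorems \ref{thm:FAS} and \ref{thm:CP} give an FAS $F$ of $G$ with $w'(F)\le\gamma$ and a cycle packing of size $\gamma$.

Adding each $S\in\mathcal R$ with multiplicity $\delta(S)$, we obtain a cycle packing in $(T,w)$ of size $\gamma+\sum_{S\in\mathcal R}\delta(S)$. On the other hand, $F\cup\{e_S:S\in\mathcal R\}$ is an FAS of $T$, and its $w'$-weight is at most $\gamma$ because $w'(e_S)=0$. Lemma \ref{lem:triangle} finds within it an FAS $F'$ with exactly one arc in each $S\in\mathcal R$. Then
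\[w(F')=w'(F')+\sum_{S\in\mathcal R}\delta(S)\le\gamma+\sum_{S\in\mathcal R}\delta(S).\]
By \eqref{eq:weak}, both $F'$ and the packing are optimal. The circulation takes $O(n^3\log n)$ time, and all other steps take $O(n^3)$ time. \qed\\

The proof also shows that every tournament with a chain decomposition is CM. Given Theorem \ref{thm:structure}, it thus reduces the assertion of Theorem \ref{thm:CM} that M\"obius-free tournaments are CM to the two cases $F_1$ and $G_1$, for which we refer to \cite{CDZZ2}.

\end{document}
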